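# Short Proofs of the Secret Key Capacity and the Reliability and Secrecy Exponents of Excited Sources

Claude

*Autonomous unpublished manuscript*

***Abstract*—We give short, self-contained proofs of the two general theorems of Chou, Draper and Sayeed on key generation from an excited source: the one-way secret key capacity formula and the reliability-secrecy tradeoff. Both exponents are obtained from a single estimate of the weight of a random bin.**

**The same estimate yields the capacity if the sender may randomize. To obtain the deterministic encoders that the model requires, we show that the sender's randomness can be removed from any one-way system at a small cost. The argument uses no typical sequences, layered codebooks or wiretap codes, and it does not invoke the Ahlswede–Csiszár theorem, which it contains as a special case.**

## I. Introduction

Maurer [1] and Ahlswede and Csiszár [2] showed that two users, Alice and Bob, can use public discussion to turn dependent observations into a key that is hidden from an eavesdropper, Eve. When only Alice speaks, the best key rate is given in [2] by a formula with two auxiliary random variables.

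Chou, Draper and Sayeed [3] studied sources whose law depends on a public excitation signal chosen by the designer. They proved two general results, a capacity formula [3, Theorem 1] and a pair of simultaneously achievable reliability and secrecy exponents [3, Theorem 2]. Their proofs draw on three separate arguments. The capacity-achieving code is quoted from [2], the reliability bound is quoted from Gallager [4], and secrecy follows from a long calculation with Rényi entropies.

In this paper we prove both theorems from two short lemmas. The first says that a random bin holds little weight beyond that of the sequence known to be in it. It gives both exponents, and it gives the capacity if Alice may sample the auxiliary variables with private coins. The model gives Alice no coins, and simply fixing them can reveal the key. The second lemma samples her public message with different coins, which can be fixed safely. We do not revisit the Gaussian applications in [3].

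### A. Related work

The direct part in [2] splits the typical source sequences into disjoint wiretap codes. The textbook proof [5, Theorem 17.21] uses two layers of jointly typical codebooks and an extraction lemma; see [6] for a detailed version for compound sources. When Alice may randomize, a simpler and well-known route is to sample the auxiliary variables, publish one and hash the other [7], [8]. We start from that scheme. Poisson matching is applied to rate-limited key generation in [9]. It is known that randomization does not increase the one-way capacity of a memoryless source [5, Problem 17.15]. We have not found our direct, single-block reduction (Theorem 3) in the literature.

The reliability exponent is Gallager's [4], and the secrecy exponent is Hayashi's [10], extending [11]. Our way of bounding a logarithm, by isolating the true sequence and applying Jensen's inequality to the rest, is familiar from channel resolvability [12], [13].

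Our second lemma is a finite-alphabet variant of the strong functional representation lemma of Li and El Gamal [14], and it uses their exponential construction (the Gumbel-max trick). Earlier forms appear in [15] and in [16], where private coins are traded for public ones in communication protocols. Sharp constants are found in [17]. We prove the variant that we need directly. Our converse is the usual one from [2], written as a telescoping sum.

### B. Paper outline

Section II gives the model and Section III states the results. Section IV explains the main idea and compares the argument with earlier ones. Section V contains the proofs, and Section VI concludes.

### C. Notation

Logarithms are natural, and all alphabets are finite except for that of the exponential variables in Lemma 2. We write $X_i^j=(X_i,\dots,X_j)$ and $X^j=X_1^j$. The type of $s^n$ is $P_{s^n}$. The observations of Alice, Bob and Eve, called $X_a,X_b,X_e$ in [3], are here $X,Y,Z$. Conditioning on the fixed excitation sequence is left implicit.

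## II. Models and Definitions

### A. Source and System Model

*Definition 1:* An *excited distributed memoryless source* (EDMS) is a conditional law $p(x,y,z|s)$. Under a publicly known excitation $s^n$, the triples $(X_i,Y_i,Z_i)$ are independent with laws $p(\cdot|s_i)$. The excitation is *admissible* if $P_{s^n}$ lies in a given nonempty set $\mathcal P_S$.

As is implicit in [3], we take $\mathcal P_S$ to be closed, with each member the limit of the types of admissible sequences $s^n$, one for each large $n$. This holds for any feasible constraint on an average cost. Some such condition is needed, since an isolated irrational point of $\mathcal P_S$ can never be used.

*Definition 2:* A *one-way system* consists of three functions that produce Alice's key, the public message and Bob's key:
$$K_a=f_a(X^n)\in\mathcal K,\qquad \Phi=g(X^n)\in\mathcal M,\qquad K_b=f_b(Y^n,\Phi)\in\mathcal K .$$
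In a *randomized* system, Alice instead obtains $(K_a,\Phi)$ by passing $X^n$ through a channel. Systems are deterministic unless stated otherwise.

### B. Performance Measures

We measure a system by its error probability and its security index [18],
$$\varepsilon=\Pr(K_a\ne K_b),\qquad \Delta=\log|\mathcal K|-H(K_a|Z^n,\Phi).$$
The index is the sum of the nonuniformity $\log|\mathcal K|-H(K_a)$ and the leakage $I(K_a;Z^n,\Phi)$. Both are nonnegative, so the following is equivalent to [3, Definitions 4 and 5].

*Definition 3:* A rate $R_{\rm SK}$ is *achievable* if there are systems with admissible excitations such that $\varepsilon\to0$, $\Delta/n\to0$ and $\liminf\frac1n\log|\mathcal K|\ge R_{\rm SK}$. The *secret key capacity* $C_{\rm K}$ is the supremum of the achievable rates.

*Definition 4:* A triple $(R_{\rm SK},E_{\rm R},E_{\rm S})$ is *achievable* if there are systems with admissible excitations such that $\liminf\frac1n\log|\mathcal K|\ge R_{\rm SK}$, the nonuniformity is $o(n)$, and
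$$\varepsilon\le e^{-nE_{\rm R}+o(n)},\qquad I(K_a;Z^n,\Phi)\le e^{-nE_{\rm S}+o(n)}.$$
The *capacity-reliability-secrecy region* $\mathcal R$ is the closure of the set of achievable triples.

## III. Main Results

Theorems 1 and 2 and Corollary 1 are the results with those numbers in [3]. Theorem 3 is the reduction that lets us deduce the first from the second.

### A. Secret Key Capacity

*Theorem 1:* For every EDMS,
$$C_{\rm K}=\max_{p_S\in\mathcal P_S}\ \max_{U,T}\ \big[I(T;Y|U,S)-I(T;Z|U,S)\big],\tag{1}$$
where $U-T-X-(Y,Z)$ is a Markov chain given $S$. Moreover,
$$C_{\rm K}\le\max_{p_S\in\mathcal P_S}I(X;Y|Z,S).\tag{2}$$

*Corollary 1:* If in every state either $X-Y-Z$ or $X-Z-Y$ is a Markov chain, then
$$C_{\rm K}=\max_{p_S\in\mathcal P_S}\sum_sp_S(s)\max\{I(X;Y|S=s)-I(X;Z|S=s),\,0\}.$$

### B. Reliability and Secrecy Exponents

Define
$$E_0(\rho,p_S)=\sum_sp_S(s)\log\sum_yp(y|s)\Big(\sum_xp(x|y,s)^{\frac1{1+\rho}}\Big)^{1+\rho},$$
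$$F_0(\alpha,p_S)=-\sum_sp_S(s)\log\sum_zp(z|s)\sum_xp(x|z,s)^{1+\alpha}.$$
For a message rate $R_{\rm M}\ge0$ and a key rate $R_{\rm SK}\ge0$, let
$$E_{\rm R}=\max_{0\le\rho\le1}\big[\rho R_{\rm M}-E_0(\rho,p_S)\big],\qquad E_{\rm S}=\max_{0\le\alpha\le1}\big[F_0(\alpha,p_S)-\alpha(R_{\rm M}+R_{\rm SK})\big].$$

*Theorem 2:* For every EDMS and all excitations with $P_{s^n}\to p_S$, there are systems with $|\mathcal K|=\lfloor e^{nR_{\rm SK}}\rfloor$ and $|\mathcal M|=\lfloor e^{nR_{\rm M}}\rfloor$ such that
$$\varepsilon\le e^{-nE_{\rm R}+o(n)},\qquad\Delta\le e^{-nE_{\rm S}+o(n)}.\tag{3}$$

Both $E_0$ and $F_0$ vanish at the origin, where differentiation gives the slopes $H(X|Y,S)$ and $H(X|Z,S)$. Therefore
$$R_{\rm M}>H(X|Y,S)\ \Rightarrow\ E_{\rm R}>0,\qquad R_{\rm M}+R_{\rm SK}<H(X|Z,S)\ \Rightarrow\ E_{\rm S}>0.\tag{4}$$

*Remark 1:* The bounds (3) give the inner bound on $\mathcal R$ stated in [3]. Let $p_S\in\mathcal P_S$. If $E_{\rm S}>0$, then (3) controls both nonuniformity and leakage, so $(R_{\rm SK},E_{\rm R},E_{\rm S})$ is achievable. If $E_{\rm S}=0$, no secrecy is required, but a nearly uniform key still needs $R_{\rm SK}\le H(X|S)$, a restriction left implicit in [3]. Below that rate, Theorem 2 with constant $Z$ and $R_{\rm M}=0$ supplies such a key, and Alice can announce it. The endpoint follows by closure.

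### C. Removal of Private Randomness

*Theorem 3:* Suppose that a randomized system has error probability $\varepsilon$ and security index $\Delta$. Then there is a deterministic system, with the same $\mathcal K$, $\mathcal M$ and $f_b$, whose error probability and security index satisfy
$$\varepsilon'\le2\varepsilon,\qquad\Delta'\le2\Delta+4\varepsilon\log|\mathcal K|+2\log(1+\log|\mathcal M|)+4.\tag{5}$$
The source need not be memoryless.

## IV. Discussions

### A. Which Coins Can Be Fixed

Let $X=Y$ be a fair bit and let $Z$ be constant. Alice tosses a fair coin $C$, takes it as the key and sends $\Phi=C\oplus X$. This system is perfect. Yet once $C$ is fixed, the key is constant and the message reveals $X$.

Two changes repair this. First, write the key as a function of the source and the message, here $X\oplus\Phi$. Second, generate the message from coins that say little about $X$ once $\Phi$ is known. Here $\Phi$ itself can be the coin, and fixing it leaves a perfect key. The proof of Theorem 3 makes these two changes in general.

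### B. Comparison with Earlier Proofs

The main saving is in the direct part of Theorem 1. The proofs in [2] and [5] build deterministic codes around the pair $(U,T)$, which calls for a theory of typical sequences and for either wiretap codes or layered covering and packing arguments. Here the auxiliary variables are merely sampled, and the step that makes the encoder deterministic never refers to them.

For Theorem 2, the arguments of Gallager and Hayashi become two readings of one inequality. It replaces the quoted reliability bound, the Rényi entropy analysis and Appendix D of [3].

Beyond basic properties of entropy, we use only the inequalities of Jensen, Markov and Fano. Carathéodory's theorem appears in Appendix A, solely to justify writing "max" rather than "sup" in (1).

## V. Proofs of Main Results

The proof of Theorem 1 uses Theorems 2 and 3, each of which is proved from scratch. Both of those proofs end with the following *selection rule*. If nonnegative random variables $L_1,L_2$ have means at most $\ell_1,\ell_2$, then with positive probability $L_1\le2\ell_1$ and $L_2\le2\ell_2$. Indeed, Markov's inequality gives $\Pr(L_j>2\ell_j)<1/2$ for each $j$.

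### A. Proof of Theorem 1

Let $c(s)$ be the maximum of $I(T;Y|U)-I(T;Z|U)$ over chains $U-T-X-(Y,Z)$ in state $s$. The right side of (1) equals $\max_{p_S\in\mathcal P_S}\sum_sp_S(s)c(s)$.

*1) Achievability:* Rate zero is trivially achievable. Fix $p_S\in\mathcal P_S$, auxiliary variables $U,T$, and a positive rate
$$R_{\rm SK}<I(T;Y|U,S)-I(T;Z|U,S)=H(T|U,Z,S)-H(T|U,Y,S).$$
Choose admissible excitations with $P_{s^n}\to p_S$, and choose $R_{\rm M}$ with
$$H(T|U,Y,S)<R_{\rm M}<H(T|U,Z,S)-R_{\rm SK}.$$

Let Alice draw $(U_i,T_i)$ from $p(u,t|X_i,s_i)$, independently for each $i$. Then $\big(T,(U,Y),(U,Z)\big)$ is an EDMS. By Theorem 2 and (4), it has systems of rate $R_{\rm SK}$ with exponentially small $\varepsilon$ and $\Delta$.

If Alice appends $U^n$ to her message, these become randomized systems for the original source, with the same $\varepsilon$ and $\Delta$. Both $\log|\mathcal K|$ and $\log|\mathcal M|$ are $O(n)$. Theorem 3 turns them into deterministic systems with $\varepsilon'\to0$ and $\Delta'=O(\log n)$. Hence $R_{\rm SK}$ is achievable.

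*2) Converse:* Given a system with an admissible excitation, put $U_i=(\Phi,Y^{i-1},Z_{i+1}^n)$ and $T_i=(K_a,U_i)$. The variable $T_i$ is a function of $X_i$ and the triples at times other than $i$. Those triples are independent of $(X_i,Y_i,Z_i)$, so $U_i-T_i-X_i-(Y_i,Z_i)$ is a Markov chain. By Fano's inequality and telescoping,
$$\begin{aligned}(1-\varepsilon)\log|\mathcal K|-\Delta-\log2&\le H(K_a|Z^n,\Phi)-H(K_a|Y^n,\Phi)\\&=\sum_{i=1}^n\big[H(K_a|U_i,Z_i)-H(K_a|U_i,Y_i)\big]\\&=\sum_{i=1}^n\big[I(T_i;Y_i|U_i)-I(T_i;Z_i|U_i)\big]\\&\le n\sum_sP_{s^n}(s)c(s).\end{aligned}$$
Since $P_{s^n}\in\mathcal P_S$, dividing by $n$ and letting $n\to\infty$ completes the proof of (1).

Finally, (2) holds because in each state
$$I(T;Y|U)-I(T;Z|U)\le I(T;Y|Z,U)\le I(U,T;Y|Z)\le I(X;Y|Z).\tag{6}$$
∎

### B. Proof of Corollary 1

By (6), $c(s)\le I(X;Y|Z,S=s)$. If $X-Y-Z$ holds in state $s$, this bound equals $I(X;Y|S=s)-I(X;Z|S=s)$, and it is attained by $T=X$ with $U$ constant. If $X-Z-Y$ holds, the bound is zero, it is attained by constant $U,T$, and the difference of informations is nonpositive. ∎

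### C. Proof of Theorem 2

In this subsection and the next, $X,Y,Z$ stand for the whole blocks $X^n,Y^n,Z^n$.

*Lemma 1:* Let $A$ be jointly distributed with $X$, and let $w(x|a)$ be a conditional distribution with $W=w(X|A)>0$ almost surely. Independently of $(X,A)$, let $h$ assign each $x$ independently and uniformly to one of $N$ bins. Let
$$B=\sum_{x:\,h(x)=h(X)}w(x|A)$$
be the weight of the bin that contains $X$. Then for $0<\theta\le1$,
$$\mathbb E\log\frac BW\le\frac1\theta\,\mathbb E\big[(NW)^{-\theta}\big],\qquad\mathbb E\log(NB)\le\frac1\theta\,\mathbb E\big[(NW)^{\theta}\big].\tag{7}$$

*Proof:* Each $x\ne X$ falls in the bin of $X$ with probability $1/N$, so $\mathbb E[B|X,A]\le W+1/N$. By Jensen's inequality,
$$\mathbb E\log B\le\mathbb E\log(W+1/N).$$
Subtract $\mathbb E\log W$ for the first bound, or add $\log N$ for the second. Then use $\theta\log(1+t)\le\log(1+t^\theta)\le t^\theta$ for $t\ge0$. ∎

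Let $f_a$ and $g$ be independent uniform random binnings into $\mathcal K$ and $\mathcal M$. Bob picks an $\hat X$ that maximizes $p(x|Y)$ subject to $g(x)=\Phi$, and outputs $f_a(\hat X)$. The quantities $\varepsilon$ and $\Delta$ are functions of the code $(f_a,g)$. Fix $\rho,\alpha\in(0,1]$.

*1) Reliability:* Apply Lemma 1 with $h=g$, $A=Y$ and
$$w(x|y)=\frac{p(x|y)^{1/(1+\rho)}}{\sum_{x'}p(x'|y)^{1/(1+\rho)}}.$$
We always have $B\ge W$. If $\hat X\ne X$, the bin holds a second sequence of weight at least $W$, so $B\ge2W$. The first bound in (7) therefore gives
$$\begin{aligned}(\log2)\,\mathbb E\varepsilon\le\mathbb E\log\frac BW&\le\frac{|\mathcal M|^{-\rho}}\rho\sum_yp(y)\Big(\sum_xp(x|y)^{\frac1{1+\rho}}\Big)^{1+\rho}\\&=\frac{|\mathcal M|^{-\rho}}\rho\,e^{nE_0(\rho,P_{s^n})}.\end{aligned}\tag{8}$$
The last step holds because the sum factors over the $n$ independent letters.

*2) Secrecy:* Apply Lemma 1 with $h=(f_a,g)$, $N=|\mathcal K||\mathcal M|$, $A=Z$ and $w(x|z)=p(x|z)$. For each fixed code, $B=p(K_a,\Phi|Z)$, so the mean of $\log(NB)$ over the source is
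$$\log N-H(K_a,\Phi|Z)=\Delta+\log|\mathcal M|-H(\Phi|Z)\ge\Delta.$$
The second bound in (7) therefore gives
$$\mathbb E\Delta\le\frac{N^\alpha}\alpha\sum_zp(z)\sum_xp(x|z)^{1+\alpha}=\frac{(|\mathcal K||\mathcal M|)^\alpha}\alpha\,e^{-nF_0(\alpha,P_{s^n})}.\tag{9}$$

*3) A single code:* By the selection rule, one code meets both (8) and (9) up to a factor of 2. Take $\rho$ and $\alpha$ to be maximizers in the definitions of $E_{\rm R}$ and $E_{\rm S}$. Since $E_0$ and $F_0$ are linear in the state distribution and $P_{s^n}\to p_S$, we obtain (3). If a maximizer is zero, use any positive value in its place. The corresponding claim in (3) is then trivial, because $\varepsilon\le1$ and $\Delta\le nR_{\rm SK}$. ∎

### D. Proof of Theorem 3

*Lemma 2:* Let $p(\phi|x)$ be a channel with outputs in $\mathcal M$. Let $V=(V_\phi)_{\phi\in\mathcal M}$ be independent exponential variables of mean 1, independent of $X$, and set
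$$\Phi=\arg\min_\phi\frac{V_\phi}{p(\phi|X)},\tag{10}$$
where division by zero gives $\infty$. Then $\Phi$ has conditional law $p(\phi|x)$ given $X=x$, and
$$I(X;V|\Phi)\le1+\log\big(1+H(\Phi|X)\big).$$

*Proof:* Let $\tau$ be the minimum in (10). Given $X=x$, the ratios are independent exponential variables whose rates $p(\phi|x)$ sum to 1. So $\phi$ attains the minimum with probability $p(\phi|x)$, and $\tau$ is exponential with mean 1. Since $V_\Phi=\tau\,p(\Phi|X)$, Jensen's inequality gives
$$\mathbb E\log V_\Phi=\mathbb E\log\tau-H(\Phi|X)\le-H(\Phi|X).\tag{11}$$

The winning coordinate of $V$ thus tends to be small, which lets us predict $\Phi$ from $V$. For $0<\delta\le1$, define
$$q(\phi|V)=\frac{p(\phi)V_\phi^{\delta-1}}G,\qquad G=\sum_\phi p(\phi)V_\phi^{\delta-1},$$
where $p(\phi)$ is the law of $\Phi$. Integration by parts and Jensen's inequality give $\mathbb EG=\mathbb EV_\phi^{\delta-1}=\delta^{-1}\mathbb EV_\phi^\delta\le1/\delta$. Since entropy is at most cross-entropy,
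$$\begin{aligned}H(\Phi|V)&\le-\mathbb E\log q(\Phi|V)\\&=H(\Phi)+(1-\delta)\,\mathbb E\log V_\Phi+\mathbb E\log G\\&\le I(X;\Phi)+\delta H(\Phi|X)+\log(1/\delta),\end{aligned}$$
where the last step uses (11) and $\mathbb E\log G\le\log\mathbb EG$.

Because $V$ is independent of $X$ and $\Phi$ is a function of $(X,V)$,
$$I(X;V|\Phi)=I(X;\Phi,V)-I(X;\Phi)=H(\Phi|V)-I(X;\Phi).$$
Taking $\delta=1/(1+H(\Phi|X))$ finishes the proof. ∎

We now modify the given randomized system in three steps. Bob's function $f_b$ is never changed.

*1) Make the key a function of $(X,\Phi)$:* Let $K'=\kappa(X,\Phi)$ be a most likely value of $K_b$ given $(X,\Phi)$. Since $(K_a,\Phi)-X-Y$ is a Markov chain, $K_a$ and $K_b$ are independent given $(X,\Phi)$. Hence
$$\Pr(K_b=K_a|X,\Phi)\le\max_k\Pr(K_b=k|X,\Phi)=\Pr(K_b=K'|X,\Phi).$$
It follows that $\Pr(K'\ne K_b)\le\varepsilon$, and so $\Pr(K'\ne K_a)\le2\varepsilon$. By Fano's inequality,
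$$\begin{aligned}H(K'|Z,\Phi)&\ge H(K_a|Z,\Phi)-H(K_a|K')\\&\ge\log|\mathcal K|-\Delta-2\varepsilon\log|\mathcal K|-\log2.\end{aligned}\tag{12}$$
From now on Alice uses $K'$ as her key.

*2) Resample the message:* Generate $\Phi$ by (10), using the system's channel $p(\phi|x)$ and taking $V$ independent of $(X,Y,Z)$. The joint law of $(X,Y,Z,\Phi)$ is unchanged, so (12) and $\Pr(K'\ne K_b)\le\varepsilon$ still hold. Since $K'$ is a function of $(X,\Phi)$ and $Z-X-(V,\Phi)$ is a Markov chain, Lemma 2 gives
$$I(K';V|Z,\Phi)\le I(X,Z;V|\Phi)=I(X;V|\Phi)\le1+\log(1+\log|\mathcal M|).\tag{13}$$

*3) Fix the coins:* Given $V=v$, both $\Phi$ and $K'$ are functions of $X$, and the law of the source is unchanged. Each $v$ therefore defines a deterministic system, with error probability $\varepsilon'(v)$ and security index $\Delta'(v)$. We have $\mathbb E\varepsilon'(V)\le\varepsilon$, and by (12) and (13),
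$$\begin{aligned}\mathbb E\Delta'(V)&=\log|\mathcal K|-H(K'|Z,\Phi)+I(K';V|Z,\Phi)\\&\le\Delta+2\varepsilon\log|\mathcal K|+\log(1+\log|\mathcal M|)+2.\end{aligned}$$
The selection rule gives a value $v$ that satisfies (5). ∎

## VI. Conclusions

The reliability and secrecy exponents of an excited source follow from one bound on the weight of a random bin. The general capacity formula follows from those exponents once Alice's randomness is removed. For that it is enough to replace her key by her best guess of Bob's and to resample her message with exponential variables. With a single state, the argument is a complete proof of the Ahlswede–Csiszár one-way capacity formula.

## Appendix A
## Attainment of the Maximum in (1)

This is a standard compactness argument. For a bounded upper semicontinuous function $F$ on the distributions on $\mathcal X$, let $\hat F(q)$ be the supremum of $\sum_j\lambda_jF(q_j)$ over finite mixtures $q=\sum_j\lambda_jq_j$. By Carathéodory's theorem, applied to the points $(q_j,F(q_j))$, mixtures of $|\mathcal X|+1$ terms suffice. These form a compact set, so the supremum is attained. Passing to a convergent subsequence of optimal mixtures shows that $\hat F$ is again upper semicontinuous.

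Fix a state, and let $d(q)$ be the value of $H(Z)-H(Y)$ when $X\sim q$ is the input to $p(y,z|x,s)$. The function $d$ is continuous, so $F=\hat d-d$ is bounded and upper semicontinuous. For every chain $U-T-X-(Y,Z)$,
$$I(T;Y|U)-I(T;Z|U)=\mathbb E\,d(p_{X|U,T})-\mathbb E\,d(p_{X|U})\le\mathbb E\,F(p_{X|U})\le\hat F(p_X).$$
To attain equality, let $U$ label an optimal mixture for $\hat F(p_X)$. Given $U=u$, let $J$ label an optimal mixture for $\hat d(p_{X|U=u})$, and set $T=(U,J)$. Thus $c(s)$ is attained. The outer maximum in (1) is that of a linear function on the compact set $\mathcal P_S$.
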